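\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\Hd}{{H^{d/2}}}

\begin{document}
\baselineskip = 14pt

\title[Focusing log-correlated Gibbs measures]
{A short proof of the phase transition for weakly interacting
focusing log-correlated Gibbs measures}
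\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the phase transition, found by Greco, Oh, Tao, and Tolomeo (2024),
for log-correlated Gibbs measures on the $d$-dimensional torus with a focusing
quartic interaction of vanishing strength.
We give a short finite-dimensional proof which uses no stochastic calculus,
no hypercontractivity, and no dyadic decomposition.
For weak coupling, we bound the interaction pointwise in terms of the squared
distance to a set of Gaussian measure at least one half.
For strong coupling, we integrate over one small cube.
\end{abstract}

\maketitle

\section{Log-correlated Gibbs measures}
\label{SEC:1}

In this note, we consider weakly interacting approximations of the formal
Gibbs measure
\[
d\rho(u)=Z^{-1}\exp\bigg(\ld\int_{\T^d}u^4\,dx\bigg)d\mu(u),\qquad \ld>0.
\]
Here $d\ge1$, the torus $\T^d=(\R/2\pi\Z)^d$ carries the normalized Lebesgue
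measure $dx$, and $\mu$ is the law of the log-correlated Gaussian field
\begin{equation}\label{series}
u=\sum_{n\in\Z^d}\frac{g_n}{\jb{n}^{d/2}}\,e_n,
\qquad e_n(x)=e^{in\cdot x},\qquad \jb{n}=(1+|n|^2)^{1/2}.
\end{equation}
The coefficient $g_0$ is a standard real Gaussian, the other $g_n$ are standard
complex Gaussians, and they are independent apart from the relation
$g_{-n}=\overline{g_n}$.

We begin with the notation.
Let $\pi_N$ be the Fourier projection onto $\{|n|\le N\}$, and put
\[
\s_N=\E_\mu\big[(\pi_Nu(x))^2\big]=\sum_{|n|\le N}\jb{n}^{-d}.
\]
Thus $\s_N\ge1$, and $\s_N\sim\log N$ for $N\ge2$.
Throughout, the constants implicit in $\les$ and $\sim$ depend only on $d$.
The Wick powers of $v=\pi_Nu$ are the Hermite polynomials
$\wick{v^k}=H_k(v;\s_N)$. We need only
\begin{equation}\label{wick}
\wick{v^2}=v^2-\s_N,\qquad
\wick{v^3}=v^3-3\s_Nv,\qquad
\wick{v^4}=v^4-6\s_Nv^2+3\s_N^2.
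\end{equation}
The renormalized mass and interaction are
\[
M_N(u)=\int_{\T^d}\wick{(\pi_Nu)^2}\,dx,\qquad
R_N(u)=\int_{\T^d}\wick{(\pi_Nu)^4}\,dx.
\]
By Lemma \ref{LEM:mass} below, $M_N$ converges almost surely, and in $L^p(\mu)$
for every finite $p$, to a limit $M=\int_{\T^d}\wick{u^2}\,dx$.
Given $\ld_N,K_N>0$, the truncated Gibbs measure is
\begin{equation}\label{Gibbs}
d\rho_N=Z_N^{-1}F_N\,d\mu,\qquad
F_N=\ind_{\{|M_N|\le K_N\}}\,e^{\ld_NR_N},\qquad
Z_N=\E_\mu[F_N].
\end{equation}

Brydges and Slade \cite[p.\,489]{BS} asked whether such a model has a critical
point when $\ld_N\to0$.
Greco, Oh, Tao, and Tolomeo \cite[Theorem 1.1]{GOTT} showed that the transition
takes place at $\ld_N\sim(K_N+\log N)^{-1}$.
Our purpose is to give a simpler proof of their theorem.
We state it with the dependence of the constants made explicit;
see Remark \ref{REM:p}.

\begin{theorem}\label{THM:1}
There are constants $\ld^*\ge\ld_*>0$, depending only on $d$, with the following
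property.
Let $\ld_N>0$ tend to $0$, let $K_N>0$ be non-decreasing, and put
$K=\lim_{N\to\infty}K_N\in(0,\infty]$.

\smallskip\noindent
\textup{(i) (weak coupling).}
Let $1\le p<\infty$, and assume that
\begin{equation}\label{weak}
p\,\ld_N\le\ld_*(K_N+\log N)^{-1}
\end{equation}
for all large $N$. Then
\begin{equation}\label{Lp}
\sup_{N\in\N}\|F_N\|_{L^p(\mu)}<\infty
\qquad\text{and}\qquad
\lim_{N\to\infty}F_N=\ind_{\{|M|\le K\}}\quad\text{in }L^p(\mu).
\end{equation}
In particular, if \eqref{weak} holds with $p=1$, then $\rho_N$ converges in total
variation
\begin{itemize}
\item[(i.a)] to $\mu$, when $K=\infty$\textup{;}
\item[(i.b)] to $\mu(|M|\le K)^{-1}\ind_{\{|M|\le K\}}\,d\mu$, when $K<\infty$.
\end{itemize}

\smallskip\noindent
\textup{(ii) (strong coupling).}
Assume that
\begin{equation}\label{strong}
\ld_N\ge\ld^*(K_N+\log N)^{-1}
\end{equation}
for all large $N$. Then $\log Z_N\ge N^d(K_N+\s_N)$ for all large $N$.
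In particular, $Z_N\to\infty$, and no subsequence of $\{\rho_N\}_{N\in\N}$
converges in total variation.
\end{theorem}

Focusing Gibbs measures with a mass cutoff go back to Lebowitz, Rose, and Speer
\cite{LRS} and Bourgain \cite{Bou}.
For a fixed coupling constant, the present model is not normalizable.
This is due to Brydges and Slade \cite{BS} when $d=2$, and to Oh, Seong, and
Tolomeo \cite{OST} in general.
The proofs in \cite{OST,GOTT} rest on the Bou\'e--Dupuis variational formula
\cite{BD,BG}, and so does the recent work of Greco and Wang \cite{GW} on the
analogous problem with a harmonic potential.

In the variational approach, the field is written as a Gaussian sample plus a
shift.
The mass of the sample is unbounded, so the cutoff gives no deterministic bound
on the mass of the shift.
Most of \cite[Section 3]{GOTT} deals with this difficulty, by means of a
logarithmic Young inequality, a dyadic decomposition at a random scale, and
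Wiener chaos estimates.
We write instead $u=v+h$, where $v$ is the point nearest to $u$ in a fixed set of
typical fields, all of mass at most $4\s_N$.
The triangle inequality then bounds the mass of $h$, and the difficulty does not
arise.
For part (ii), the proof in \cite{GOTT} distinguishes two cases, one of which
needs a drift constructed in \cite{OST} from a stochastic differential equation.
We replace both cases by computing the volume of a cube.

The ingredients have the following origins.
Comparing a Gaussian functional with its values on a set of large measure is a
classical method, used in Borell's treatment of Wiener chaos
(see \cite[Chapter 5]{Led}) and in the generalized Fernique theorem of Friz and
Oberhauser \cite{FO}.
The expansion of $R_N(v+h)$ and the use of the Gagliardo--Nirenberg inequality
for $h$ are as in \cite{GOTT}.
The choice in part (ii) of a profile of width $N^{-1}$ that carries the available
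mass comes from \cite{OST,GOTT}, and direct volume estimates are familiar from
lattice models; see, for example, \cite{CK}.

\begin{remark}\label{REM:p}\rm
The factor $p$ in \eqref{weak} cannot be removed as long as $\ld_*$ is independent
of the sequence $\{\ld_N\}$.
Indeed, $\|F_N\|_{L^p(\mu)}^p$ is the partition function with coupling $p\ld_N$,
so by part (ii) it diverges as soon as $p\ld_N$ satisfies \eqref{strong}.

In \cite[Theorem 1.1]{GOTT}, this factor is not displayed, and the constants are
introduced after the two sequences.
That wording also follows from Theorem \ref{THM:1}.
To see this, let $\ell=\limsup_{N\to\infty}\ld_N(K_N+\log N)$.
If $\ell=0$, then \eqref{Lp} holds for every finite $p$.
If $\ell>0$, then the weak coupling hypothesis is void once the constant is taken
below $\ell$.
\end{remark}

\section{Preliminary lemmas}
\label{SEC:2}

\subsection{Deterministic estimates}

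We use two textbook inequalities.
The first is Sobolev's inequality on $\T^d$ (see, for example, \cite{BO}), which
we combine with the Cauchy--Schwarz inequality on the Fourier side:
\begin{equation}\label{GN}
\|f\|_{L^4}^4\les\|f\|_{H^{d/4}}^4\le\|f\|_{L^2}^2\|f\|_{\Hd}^2,
\qquad\text{where}\quad
\|f\|_{H^s}^2=\sum_{n\in\Z^d}\jb{n}^{2s}|\widehat f(n)|^2.
\end{equation}
The second is the Pr\'ekopa--Leindler inequality \cite[Theorem 7.1]{Gar}:
if $f,g,m\ge0$ are integrable on a Euclidean space and
$f(u)g(v)\le m(\frac{u+v}2)^2$ for all $u,v$, then
$\int f\cdot\int g\le(\int m)^2$.

\subsection{Tools from Gaussian analysis}

Let $E_N$ be the space of real trigonometric polynomials with frequencies in
$\{|n|\le N\}$.
We regard it as a Euclidean space with the norm of $\Hd$; distance and volume in
$E_N$ always refer to this norm.
Its dimension is $D=\#\{n\in\Z^d:|n|\le N\}\sim N^d$, and we fix an orthonormal
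basis $\varphi_1,\dots,\varphi_D$.
By \eqref{series}, the law of $\pi_Nu$ is the standard Gaussian measure on $E_N$:
\begin{equation}\label{muN}
d\mu_N(v)=(2\pi)^{-D/2}e^{-\frac12\|v\|_{\Hd}^2}\,dv.
\end{equation}
We view $M_N$ and $R_N$ also as polynomials on $E_N$, and set
\[
A_N=\{u\in E_N:|M_N(u)|\le K_N\},\qquad L_N=K_N+\s_N.
\]
Then $L_N\ge1$, and $L_N\sim K_N+\log N$ for $N\ge2$.
Since $M_N(u)=\|u\|_{L^2}^2-\s_N$ on $E_N$, we have
\begin{equation}\label{cutoff}
\|u\|_{L^2}^2\le L_N\qquad\text{for }u\in A_N.
\end{equation}
The set $A_N$ is compact with non-empty interior, so each $F_N$ is bounded and
$0<Z_N<\infty$.

The following form of Gaussian concentration, with this proof, is taken from
Maurey \cite{Mau}.

\begin{lemma}\label{LEM:conc}
If $G\subset E_N$ is compact and $\mu_N(G)>0$, then
\[
\int_{E_N}e^{\frac14\dist(u,G)^2}d\mu_N(u)\le\frac1{\mu_N(G)}.
\]
\end{lemma}

\begin{proof}
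Let $m$ be the density in \eqref{muN}, and put
$f=e^{\frac14\dist(\cdot,G)^2}m$ and $g=\ind_G\,m$.
For $v\in G$, the parallelogram law gives
\[
f(u)g(v)\le e^{\frac14\|u-v\|_{\Hd}^2}\,m(u)m(v)=m\big(\tfrac{u+v}2\big)^2.
\]
Now apply the Pr\'ekopa--Leindler inequality.
\end{proof}

The next lemma is a second moment computation.

\begin{lemma}\label{LEM:W}
There are a constant $B=B(d)>0$ and continuous functions $W_N:E_N\to[0,\infty)$
such that $\E_{\mu_N}[W_N^2]\le B^2$ and
\begin{equation}\label{W}
\bigg|\int_{\T^d}\wick{v^{4-k}}\,h^k\,dx\bigg|\le W_N(v)\|h\|_{\Hd}^k
\end{equation}
for all $v,h\in E_N$ and $k=0,1,2$.
In particular, $\|R_N\|_{L^2(\mu)}\le B$.
\end{lemma}

\begin{proof}
Define
\[
W_N(v)^2=\sum_{k=0}^2\ \sum_{j_1,\dots,j_k=1}^D
\bigg(\int_{\T^d}\wick{v^{4-k}}\,\varphi_{j_1}\cdots\varphi_{j_k}\,dx\bigg)^2,
\]
where the term with $k=0$ is $R_N(v)^2$.
Expanding $h$ in the basis $\{\varphi_j\}$ and using the Cauchy--Schwarz
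inequality, we obtain \eqref{W}.

The covariance of $\mu_N$ is
\[
\E_{\mu_N}[v(x)v(y)]=\sum_{j=1}^D\varphi_j(x)\varphi_j(y)=\Gamma_N(x-y),
\qquad \Gamma_N=\sum_{|n|\le N}\jb{n}^{-d}e_n.
\]
The orthogonality relation for Hermite polynomials \cite[Lemma 1.1.1]{Nua} reads
$\E_{\mu_N}[\wick{v^\ell(x)}\ \wick{v^\ell(y)}]=\ell!\,\Gamma_N(x-y)^\ell$.
Writing each square in $W_N^2$ as a double integral, we therefore find
\[
\E_{\mu_N}[W_N^2]
=\sum_{k=0}^2(4-k)!\iint\Gamma_N(x-y)^{4-k}\,\Gamma_N(x-y)^k\,dx\,dy
=32\,\|\Gamma_N\|_{L^4}^4.
\]
By \eqref{GN}, this is bounded uniformly in $N$, since
$\|\Gamma_N\|_{H^{d/4}}^2\le\sum_{n\in\Z^d}\jb{n}^{-3d/2}<\infty$.
\end{proof}

The last lemma serves only to identify the limit in part (i).

\begin{lemma}\label{LEM:mass}
The sequence $M_N$ converges to a limit $M$, almost surely and in $L^p(\mu)$ for
every finite $p$.
For each $K\in(0,\infty]$, we have $\mu(|M|=K)=0$ and $\mu(|M|\le K)>0$.
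\end{lemma}

\begin{proof}
We have $M_N=\sum_{|n|\le N}\jb{n}^{-d}(|g_n|^2-1)$.
After pairing $n$ with $-n$, these are partial sums of a series of independent
centered variables $X_j$ with $\sum_j\|X_j\|_{L^p}^2<\infty$ for all
$2\le p<\infty$.
Such a series converges almost surely by Kolmogorov's theorem, and in $L^p$ by the
Marcinkiewicz--Zygmund bound
$\|\sum_jX_j\|_{L^p}^2\le C_p\sum_j\|X_j\|_{L^p}^2$; see \cite{CT}.

Write $M=g_0^2-M'$.
Then $M'$ is independent of $g_0$ and has mean $1$, so $M'>0$ with positive
probability.
The variable $g_0^2$ has a density, which is positive on $(0,\infty)$.
The remaining two claims follow by conditioning on $M'$.
\end{proof}

\section{Weak coupling regime: normalizability}
\label{SEC:3}

This section contains the proof of Theorem \ref{THM:1}\,(i).
The main step is the following bound.

\begin{proposition}\label{PROP:up}
There is $c_0=c_0(d)>0$ such that
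\[
\int_{A_N}e^{\ld R_N}\,d\mu_N\le3
\]
for all $N\in\N$ and $0\le\ld\le c_0L_N^{-1}$.
\end{proposition}

\begin{proof}
With $W_N$ and $B$ as in Lemma \ref{LEM:W}, consider the compact set
\[
G=\big\{v\in E_N:\ W_N(v)\le2B,\ \ \|v\|_{L^2}^2\le4\s_N\big\}.
\]
By Markov's inequality, each of the two conditions fails with probability at most
$\frac14$. Hence $\mu_N(G)\ge\frac12$.
We claim that there is $C_0=C_0(d)$ such that
\begin{equation}\label{key}
R_N(u)\le C_0L_N\big(1+\dist(u,G)^2\big)\qquad\text{for all }u\in A_N.
\end{equation}

Write $u=v+h$, where $v\in G$ and $t:=\|h\|_{\Hd}=\dist(u,G)$.
By \eqref{cutoff} and the definition of $G$, we have
$\|h\|_{L^2}\le\|u\|_{L^2}+\|v\|_{L^2}\le3L_N^{1/2}$.
Thus \eqref{GN} gives
\begin{equation}\label{h4}
\|h\|_{L^4}^4\les L_Nt^2.
\end{equation}
From \eqref{wick} and the inequality $4vh^3\le2v^2h^2+2h^4$, we have pointwise on
$\T^d$
\begin{align*}
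\wick{u^4}
&=\wick{v^4}+4\,\wick{v^3}\,h+6\,\wick{v^2}\,h^2+4vh^3+h^4\\
&\le\wick{v^4}+4\,\wick{v^3}\,h+8\,\wick{v^2}\,h^2+2\s_Nh^2+3h^4.
\end{align*}
We integrate over $\T^d$ and use \eqref{W}, the bound $\|h\|_{L^2}\le t$, and
\eqref{h4}. Since $1\le\s_N\le L_N$, we get
\[
R_N(u)\le2B(1+4t+8t^2)+2\s_Nt^2+3\|h\|_{L^4}^4\les L_N(1+t^2),
\]
which is \eqref{key}.

Take $c_0=(4C_0)^{-1}$. Then \eqref{key} and Lemma \ref{LEM:conc} yield
\[
\int_{A_N}e^{\ld R_N}\,d\mu_N
\le\int_{E_N}e^{\frac14+\frac14\dist(u,G)^2}d\mu_N(u)\le2e^{1/4}<3.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}\,(i)]
Since $L_N\sim K_N+\log N$, we can choose $\ld_*=\ld_*(d)$ so that \eqref{weak}
implies $2p\ld_N\le c_0L_N^{-1}$ for $N\ge2$.
Proposition \ref{PROP:up} then gives $\E_\mu[F_N^{2p}]\le3$ for all large $N$.
As each $F_N$ is bounded, the whole sequence is bounded in $L^{2p}(\mu)$.

By Lemma \ref{LEM:W}, $\ld_NR_N\to0$ in $L^2(\mu)$.
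By Lemma \ref{LEM:mass}, $\ind_{\{|M_N|\le K_N\}}\to\ind_{\{|M|\le K\}}$ almost
surely.
Hence $F_N\to\ind_{\{|M|\le K\}}$ in probability, and the bound in $L^{2p}(\mu)$
upgrades this to convergence in $L^p(\mu)$. This proves \eqref{Lp}.

In particular, $Z_N\to\mu(|M|\le K)$, which is positive by Lemma \ref{LEM:mass}.
The densities $Z_N^{-1}F_N$ therefore converge in $L^1(\mu)$ to
$\mu(|M|\le K)^{-1}\ind_{\{|M|\le K\}}$. This gives (i.a) and (i.b).
\end{proof}

\section{Strong coupling regime: non-normalizability}
\label{SEC:4}

We turn to Theorem \ref{THM:1}\,(ii).
It suffices to keep the contribution to $Z_N$ of a small cube centered at a
multiple of the Dirichlet kernel.

\begin{proposition}\label{PROP:low}
There are $c_1,C_1>0$, depending only on $d$, such that
\[
\log Z_N\ge N^dL_N\,(c_1\ld_NL_N-C_1)
\]
whenever $N$ is sufficiently large in terms of $d$ and $K_1$.
\end{proposition}

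\begin{proof}
Let $f=D^{-1/2}\sum_{|n|\le N}e_n\in E_N$, so that $\|f\|_{L^2}=1$.
For $|x|\le N^{-1}$ and $|n|\le N$ we have $\cos(n\cdot x)\ge\frac12$, and hence
$f(x)\ge\frac12D^{1/2}$. It follows that
\begin{equation}\label{f4}
\|f\|_{L^4}^4\ges D^2N^{-d}\sim N^d.
\end{equation}
Put $a=(\s_N+\frac12K_N)^{1/2}\sim L_N^{1/2}$, and consider the cube
\[
Q=\bigg\{af+\sum_{j=1}^Dt_j\varphi_j:\
|t_j|\le\frac1{N\sqrt D}\ \text{ for all }j\bigg\}.
\]
Every $u\in Q$ has the form $u=af+w$ with
$\|w\|_{L^2}\le\|w\|_{\Hd}\le N^{-1}$.

First, we check that $Q\subset A_N$.
Since $K_N\ge K_1$ and $\s_N\sim\log N$, for $u\in Q$ and large $N$ we have
\[
\Big|M_N(u)-\frac{K_N}2\Big|
=\big|\|u\|_{L^2}^2-a^2\big|
\le\frac{2a}N+\frac1{N^2}
\le\frac{3L_N}N
\le\frac3N\Big(1+\frac{\s_N}{K_1}\Big)K_N
\le\frac{K_N}2.
\]

Next, we bound the interaction on $Q$.
By \eqref{GN}, $\|w\|_{L^4}\les N^{-1}$, so \eqref{f4} and the triangle inequality
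give $\|u\|_{L^4}^4\ges N^dL_N^2$ for large $N$.
With \eqref{wick} and \eqref{cutoff}, we obtain, again for large $N$,
\begin{equation}\label{gain}
R_N(u)\ge\|u\|_{L^4}^4-6L_N^2\ge c_1N^dL_N^2\qquad\text{for all }u\in Q.
\end{equation}

Finally, \eqref{cutoff} gives $\|u\|_{\Hd}^2\le\jb{N}^dL_N$ on $Q$.
Since $D\sim N^d$ and $\log N\les L_N$, it follows from \eqref{muN} that
\begin{equation}\label{cost}
\mu_N(Q)\ge(2\pi)^{-D/2}\Big(\frac2{N\sqrt D}\Big)^De^{-\frac12\jb{N}^dL_N}
\ge e^{-C_1N^dL_N}.
\end{equation}
As $Z_N\ge\int_Qe^{\ld_NR_N}d\mu_N$, the proposition follows from \eqref{gain}
and \eqref{cost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}\,(ii)]
Choose $\ld^*=\ld^*(d)\ge\ld_*$ so that \eqref{strong} implies
$c_1\ld_NL_N\ge C_1+1$.
Proposition \ref{PROP:low} then gives $\log Z_N\ge N^dL_N$ for all large $N$.

Since $Z_N\to\infty$ and $\ld_NR_N\to0$ in $L^2(\mu)$, the densities
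$Z_N^{-1}F_N$ tend to $0$ in probability.
If a subsequence of $\{\rho_N\}_{N\in\N}$ converged in total variation, its
densities would be Cauchy in $L^1(\mu)$, and would thus tend to $0$ in $L^1(\mu)$.
This is impossible, because each of them has integral $1$.
\end{proof}

\end{document}
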